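\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\Min}{\mathcal{M}(S)}
\newcommand{\GL}{\mathcal{GL}(S)}

\begin{document}

\title[Return words and hyperfiniteness]{Return words and hyperfiniteness for the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Przytycki and Sabok that the mapping class group of a surface of finite type acts hyperfinitely on the Gromov boundaries of the arc graph and the curve graph. The proof codes a minimal lamination by the pattern of repetitions among the returns of a boundary leaf to a transversal. One argument covers both graphs, and both closed and punctured surfaces.
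\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a standard Borel space and let $E\subseteq X\times X$ be a Borel equivalence relation. One calls $E$ \emph{finite}, or \emph{countable}, if all its classes are. It is \emph{hyperfinite} if $E=\bigcup_n F_n$ for some finite Borel equivalence relations $F_0\subseteq F_1\subseteq\cdots$. We call a Borel action of a countable group \emph{hyperfinite} if its orbit equivalence relation is hyperfinite.

Throughout, $S$ is a closed connected oriented surface with finitely many (possibly zero) points removed, and $\chi(S)<0$. Its mapping class group $\Mod$ acts on the curve graph $\mathcal C(S)$ and, when $S$ has punctures, on the arc graph $\mathcal A(S)$. Both graphs are Gromov hyperbolic \cite{MM,MSch}. Our aim is a short proof of the following.

\begin{theorem}[{Przytycki--Sabok \cite[Thm~1.1 and Cor~1.2]{PS}}]
\label{thm:main}
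The actions of $\Mod$ on the Gromov boundaries $\partial\mathcal A(S)$ and $\partial\mathcal C(S)$ are hyperfinite.
\end{theorem}

The points of both boundaries are minimal geodesic laminations (see Section~\ref{sec:words}). Minimality is the only property of them that we need, so what we prove is:

\begin{theorem}
\label{thm:minimal}
The action of $\Mod$ on the space $\Min$ of minimal geodesic laminations is hyperfinite.
\end{theorem}

This quickly gives the next statement, which contains the result on complete laminations in \cite[Cor~1.3]{PS}.

\begin{cor}
\label{cor:all}
The action of $\Mod$ on the space $\GL$ of all compact geodesic laminations is hyperfinite.
\end{cor}

\subsection{Amenability}
A hyperfinite relation is amenable with respect to every Borel probability measure. For $\partial\mathcal C(S)$, this weaker property was established earlier by Kida \cite{Kid} and Hamenst\"adt \cite{Ham09}. It is explained in \cite[\S1]{PS} how hyperfiniteness on complete laminations recovers their theorem that $\Mod$ is exact.

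\subsection{Hyperfiniteness}
\label{subsec:hyper}
A Borel equivalence relation is \emph{smooth} if its classes are the fibres of a Borel map to a standard Borel space. It is \emph{hypersmooth} if it is the union of an increasing sequence of smooth relations. Let $\Omega$ be a standard Borel space, possibly uncountable. Two sequences in $\Omega^\N$ are \emph{tail equivalent} if they become equal after deleting finitely many initial terms from each, not necessarily the same number. We use three classical results.

\begin{itemize}
\item[(H1)] Tail equivalence on $\Omega^\N$ is hypersmooth \cite[Thm~8.1]{DJK}.
\item[(H2)] A countable Borel equivalence relation is hypersmooth if and only if it is hyperfinite \cite[Thm~5.1]{DJK}.
\item[(H3)] Let $E'\subseteq E$ be countable Borel equivalence relations such that each $E$-class contains finitely many $E'$-classes. If $E'$ is hyperfinite, then so is $E$ \cite[Prop~1.3(vii)]{JKL}.
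\end{itemize}

Results (H1) and (H2) imply that a free group of finite rank acts hyperfinitely on its boundary. This was extended to cubulated hyperbolic groups by Huang, Sabok, and Shinko \cite{HSS}, and to all hyperbolic groups by Marquis and Sabok \cite{MSab}, with a shorter proof by Naryshkin and Vaccaro \cite{NV}. Karpinski \cite{Kar} treated relatively hyperbolic groups. Oyakawa \cite{Oya} treated acylindrically hyperbolic groups, for a suitably chosen hyperbolic Cayley graph.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, which represents a boundary point by infinite unicorn paths. It has three main steps. A local characterisation shows that these paths form a Borel set \cite[Lem~3.3]{PS}. Suitable pairs of paths are shown to merge \cite[Lem~3.4]{PS}. Finally, each path is cut into overlapping blocks, chosen according to the subsurfaces that they fill, so that paths which match block by block are matched by a single mapping class \cite[Lem~4.4]{PS}. Closed surfaces need a further argument.

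Of these steps we keep only the merging. We follow a boundary leaf and write down the elements of $\pi_1(S)$ given by its successive returns to a transversal. By minimality, only finitely many elements occur. We then forget which elements they are, and remember only which terms are equal. This pattern is unchanged by automorphisms of $\pi_1(S)$, yet it determines the lamination up to countably many possibilities. That is enough, because hyperfiniteness passes to subrelations. In particular, we never have to construct a mapping class.

Several ideas are borrowed. Our Lemma~\ref{lem:merge} adapts the rectangle argument of \cite[Lem~3.4]{PS}, with closest returns in the role of unicorn arcs. Concluding by tail equivalence and (H3) also follows \cite{PS}. Taking first returns to shrinking transversals is the idea of Rauzy induction \cite{Rau}, and a related merging property of train track splitting sequences is due to Agol \cite{Ago}. Forgetting the names of the returns is how Durand defines derived sequences in symbolic dynamics \cite{Dur}.

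We use no result of \cite{PS}. As is done there, we take as known the description of the two boundaries by laminations (Theorem~\ref{thm:boundary}).

\smallskip

\textbf{Organisation.} Section~\ref{sec:words} contains the background and the definition of our code. Section~\ref{sec:key} establishes three properties of the code, from which Theorems~\ref{thm:minimal} and~\ref{thm:main} are deduced in Section~\ref{sec:hyper}. Section~\ref{sec:all} is needed only for Corollary~\ref{cor:all}.

\section{Return words}
\label{sec:words}

\subsection{Laminations}
Fix a complete hyperbolic metric of finite area on $S$, and write $S=\HH/\Gamma$. A \emph{translate} of a subset of $\HH$ is its image under an element of $\Gamma$. Two geodesics or geodesic segments \emph{cross} if they meet transversally.

A \emph{(geodesic) lamination} is a nonempty compact set $L\subset S$ partitioned into simple complete geodesics, its \emph{leaves}. It is \emph{minimal} if all its leaves are dense in it. Let $\widetilde L$ be the preimage of $L$ in $\HH$. A \emph{boundary leaf} of $L$ is an oriented leaf of $\widetilde L$ that is not a limit of leaves lying on its right. In other words, it is a side of a component of $\HH\setminus\widetilde L$ lying on its right. The following facts are standard, see \cite[Ch.~3--4]{CB} and \cite[Ch.~I.4]{CEG}.

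\begin{itemize}
\item[(L1)] The set $\GL$ of laminations is compact in the Hausdorff metric. Every complete geodesic contained in a lamination is a leaf.
\item[(L2)] The boundary leaves of a lamination form a finite, nonzero number of $\Gamma$-orbits.
\item[(L3)] A minimal lamination that is not a closed geodesic is crossed by a simple closed geodesic (indeed, by a curve of any given pants decomposition).
\item[(L4)] A lift to $\HH$ of a representative of $\psi\in\Mod$ induces an orientation-preserving homeomorphism $f$ of $\partial\HH$ with $f\Gamma f^{-1}=\Gamma$. Acting on endpoints, $f$ sends the leaves of $\widetilde L$ to the leaves of $\widetilde{\psi L}$. This defines an action of $\Mod$ on $\GL$ by homeomorphisms, which preserves $\Min$ and the set of simple closed geodesics.
\end{itemize}

We call $f$ as in (L4) a \emph{boundary map} of $\psi$. The elements of $\Gamma$ are boundary maps of the identity.

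\begin{rem}
\label{rem:recurrence}
A lamination $L$ is minimal if and only if for each open $U\subset S$ meeting $L$ there is $T\in\N$ such that
\begin{equation}
\label{eq:rec}
\text{every leaf segment of $L$ of length $T$ meets $U$.}
\end{equation}
Indeed, arbitrarily long leaf segments avoiding $U$ would subconverge to a whole leaf avoiding $U$, and the other implication is clear. For fixed $U$ and $T$, the failure of \eqref{eq:rec} is a closed condition on $L$. Letting $U$ run through a countable basis, we see that $\Min$ is a Borel subset of $\GL$, hence a standard Borel space.
\end{rem}

In the \emph{coarse Hausdorff topology}, minimal laminations $L_k$ converge to $L$ when every Hausdorff limit of a subsequence contains $L$. The next theorem is due to Klarreich for $\mathcal C(S)$, and to Schleimer and Pho-On for $\mathcal A(S)$.

\begin{theorem}[{\cite{Kla}, \cite{Ham06}, \cite[Thms~1.1 and~1.2]{Pho}}]
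\label{thm:boundary}
Each of $\partial\mathcal A(S)$ and $\partial\mathcal C(S)$ is $\Mod$-equivariantly homeomorphic to an invariant subset of $\Min$ with the coarse Hausdorff topology.
\end{theorem}

For the once-punctured torus and the four-punctured sphere, $\mathcal C(S)$ means the Farey graph, for which this statement is classical. For the thrice-punctured sphere both boundaries are empty. Orienting the arcs, as in \cite{PS}, changes $\mathcal A(S)$ by an equivariant quasi-isometry and so does not affect its boundary.

\subsection{Closest returns}
From here to the end of Section~\ref{sec:key}, all laminations are minimal and are not closed geodesics. They have no closed leaves, so each leaf $\lambda$ of $\widetilde L$ is disjoint from $g\lambda$ for all $g\in\Gamma\setminus\{1\}$.

\begin{defin}
\label{def:flag}
A \emph{flag} of $L$ is a pair $(\lambda,\alpha)$, where $\lambda$ is a boundary leaf of $L$, and $\alpha$ is a lift of a simple closed geodesic such that $\alpha$ crosses $\lambda$.

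Given a flag, let $x=\lambda\cap\alpha$. Let $\gamma$ be the generator of the stabiliser of $\alpha$ in $\Gamma$ that moves $x$ to the left of $\lambda$, and let $I_0$ be the open segment $(x,\gamma x)\subset\alpha$. An \emph{initial segment} is a nonempty open segment $(x,z)\subseteq I_0$.
\end{defin}

By (L2), (L3) and the density of leaves, the set of flags of $L$ is nonempty and countable. Since $\alpha$ covers a simple closed geodesic, the translates of $[x,\gamma x)$ are pairwise disjoint. They form a locally finite family.

\begin{lemma}
\label{lem:returns}
The leaf $\lambda$ is a limit of leaves lying on its left. For each initial segment $I$ there is $T$ such that every segment of $\lambda$ of length $T$ crosses a translate of $I$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:recurrence}, translates $g\lambda$ with $g\neq1$ pass arbitrarily close to $x$. Being disjoint from $\lambda$, they accumulate on $\lambda$. They do so from the left, since $\lambda$ is a boundary leaf. In particular, some leaf crosses $I$, say at $p$. As leaves are disjoint, every leaf meeting a small enough disc around $p$ crosses $I$ near $p$. Now apply Remark~\ref{rem:recurrence} to the image of this disc in $S$.
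\end{proof}

\begin{defin}
Let $I$ be an initial segment. Let $h_1I,h_2I,\ldots$ be the translates of $I$ that $\lambda$ crosses after $x$, listed in order, and put $h_0=1$. We call $(h_i)$ the \emph{itinerary} of $I$, and
\[
w(I)=(h_i^{-1}h_{i+1})_{i\geq0}\in\Gamma^\N
\]
the \emph{return word} of $I$. The \emph{pattern} of a sequence $w\in\Gamma^\N$ is
\[
[w]=\{(i,j):w_i=w_j\}.
\]
It is a point of the Cantor space $\Omega$ of subsets of $\N\times\N$.
\end{defin}

\begin{defin}
\label{def:code}
Let $(h_i)$ be the itinerary of $I_0$, and let $z_i=I_0\cap h_i^{-1}\lambda$ for $i\geq1$. We call $z_i$ a \emph{closest return} if it is nearer to $x$ than all of $z_1,\ldots,z_{i-1}$. By Lemma~\ref{lem:returns}, every initial segment contains some $z_i$, so the closest returns form an infinite sequence converging to $x$. Let $I_1\supset I_2\supset\cdots$ be the initial segments that end at them. The \emph{code} of the flag is
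\[
c(\lambda,\alpha)=\big([w(I_n)]\big)_{n\geq0}\in\Omega^\N.
\]
\end{defin}

\begin{rem}
\label{rem:data}
The itinerary of an initial segment $I$ consists of $h_0$ and those $h_i$ for which $z_i\in I$. Hence all the words $w(I_n)$ can be read off from the itinerary of $I_0$ and the order of the points $z_i$ along $I_0$.
\end{rem}

\section{Key lemmas}
\label{sec:key}

We first show that passing from a lamination to a single pattern loses only countably much.

\begin{lemma}
\label{lem:countable}
For each $p\in\Omega$, only countably many laminations have a flag with an initial segment $I$ satisfying $[w(I)]=p$.
\end{lemma}

\begin{proof}
Consider such a lamination $L$, flag $(\lambda,\alpha)$, and segment $I$. Let $(h_i)$ be the itinerary of $I$ and let $w=w(I)$. Each $h_ix$ lies within the length $|I|$ of the point $\lambda\cap h_iI$. With $T$ as in Lemma~\ref{lem:returns}, we get
\[
d(x,w_ix)=d(h_ix,h_{i+1}x)\leq T+2|I|.
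\]
Since $\Gamma$ acts properly, $w$ takes only finitely many values. Thus $p$ partitions $\N$ into finitely many classes, and $w$ is obtained by assigning an element of $\Gamma$ to each class. This leaves countably many possibilities for $w$.

It remains to recover $L$ from $w$. We have $h_i=w_0\cdots w_{i-1}$. The points $h_ix$ converge to the forward endpoint $\xi$ of $\lambda$, hence so do the points $h_io$ for any $o\in\HH$. So $w$ determines $\xi$. Any geodesic ray ending at $\xi$ is asymptotic to $\lambda$, so by Remark~\ref{rem:recurrence} its projection to $S$ accumulates exactly on $L$.
\end{proof}

\begin{lemma}
\label{lem:invariant}
Let $f$ be a boundary map of $\psi\in\Mod$, and let $(\lambda,\alpha)$ be a flag of $L$. Then $(f\lambda,f\alpha)$ is a flag of $\psi L$ with the same code.
\end{lemma}

\begin{proof}
The homeomorphism $f$ preserves the cyclic order on $\partial\HH$. Its action on geodesics therefore preserves limits, crossing, separation, and left and right. So $(f\lambda,f\alpha)$ is a flag, with associated generator $f\gamma f^{-1}$.

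The data in Remark~\ref{rem:data} are also determined by the cyclic order. Indeed, $\lambda$ crosses $hI_0$ if and only if $h^{-1}\lambda$ separates $\lambda$ from $\gamma\lambda$. The point $x$ and these crossing points occur on $\lambda$ in the order in which $\lambda$ crosses the pairwise disjoint geodesics $\alpha$ and $h\alpha$. Finally, $z_i$ is nearer to $x$ than $z_j$ if and only if $h_i^{-1}\lambda$ separates $\lambda$ from $h_j^{-1}\lambda$.

Consequently, the words $w(I_n)$ of the new flag are obtained from those of the old one by applying $g\mapsto fgf^{-1}$ to every term. A bijection of $\Gamma$ does not change patterns.
\end{proof}

\begin{lemma}
\label{lem:merge}
If $(\lambda,\alpha)$ and $(\lambda,\beta)$ are flags of $L$, then their codes are tail equivalent.
\end{lemma}

\begin{proof}
Let $y$ and $J_0$ play for $\beta$ the roles of $x$ and $I_0$. The compact segment $[x,y]\subset\lambda$ is disjoint from its translates by nontrivial elements. Hence so is its $\varepsilon$-neighbourhood $B$, for small $\varepsilon>0$. Since $B$ is convex, the nonempty sets $\lambda\cap hB$, for $h\in\Gamma$, are pairwise disjoint intervals.

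By Lemma~\ref{lem:returns}, some leaf $\mu$ on the left of $\lambda$ cuts off initial segments $I\subset I_0$ and $J\subset J_0$ that lie in $B$. A leaf crosses $I$ if and only if it separates $\lambda$ from $\mu$, and likewise for $J$. So the same leaves cross $I$ and $J$, and, being disjoint, they do so in the same order. In particular, $\lambda$ crosses $hI$ if and only if it crosses $hJ$. In that case $h\neq1$, and both crossing points lie in the interval $\lambda\cap hB$, while $x$ and $y$ lie in $\lambda\cap B$. Thus $I$ and $J$ have the same itinerary.

Whether a point $z_i\in I$ is a closest return depends only on the earlier $z_j$ that lie in $I$, and similarly for $J$. It follows that the closest returns in $I$ and those in $J$ lie on the same sequence of leaves. The previous paragraph applies to each of these leaves in place of $\mu$, so the two initial segments that it cuts off have the same return word. This accounts for all but finitely many terms of each code.
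\end{proof}

\section{Hyperfiniteness}
\label{sec:hyper}

We use (H2) and (H3) through the following routine consequence.

\begin{lemma}
\label{lem:criterion}
Let $E$ be a countable Borel equivalence relation on $X$, let $R$ be a hypersmooth equivalence relation on $Y$, and let $c\colon X\to Y$ be Borel. Suppose that
\begin{itemize}
\item[(a)] the preimage of each $R$-class is countable, and
\item[(b)] the image of each $E$-class meets only finitely many $R$-classes.
\end{itemize}
Then $E$ is hyperfinite.
\end{lemma}

\begin{proof}
The pullback $F$ of $R$ under $c$ is hypersmooth. It is countable by (a), hence hyperfinite by (H2). So its subrelation $E\cap F$ is hyperfinite. By (b), we can apply (H3) to $E\cap F\subseteq E$.
\end{proof}

\begin{rem}
\label{rem:Borel}
Parametrise oriented geodesics of $\HH$ by their endpoints, and give the countable set of lifts of simple closed geodesics the discrete topology. The set $Z$ of triples $(L,\lambda,\alpha)$, where $L\in\Min$ is not a closed geodesic and $(\lambda,\alpha)$ is a flag of $L$, is Borel. Indeed, there are countably many closed geodesics, the condition $\lambda\subset\widetilde L$ is closed, and crossing $\alpha$ is an open condition. By minimality, a leaf is a boundary leaf exactly when it is not a limit from the right of its own translates. This is a Borel condition, as $\Gamma$ is countable.

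The code is a Borel function on $Z$. Indeed, crossing points of geodesics depend continuously on the geodesics. So for fixed $g,h\in\Gamma$ the following conditions are Borel: $\lambda$ crosses $gI_0$ after $x$; $\lambda$ crosses $gI_0$ before $hI_0$; and $g^{-1}\lambda$ crosses $I_0$ nearer to $x$ than $h^{-1}\lambda$ does. By Remark~\ref{rem:data}, each term of each $w(I_n)$ is defined from these conditions by quantifying over countable sets.
\end{rem}

Recall the Lusin--Novikov theorem \cite[Thm~18.10]{Kec}: a Borel subset of a product of two standard Borel spaces whose vertical sections are countable is a countable union of graphs of Borel functions with Borel domains.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Apply the Lusin--Novikov theorem to $Z$ to choose, in a Borel way, a flag of each $L\in\Min$ that is not a closed geodesic. Let $c(L)$ be the code of that flag. Send the countably many closed geodesics to one arbitrary point of $\Omega^\N$. We obtain a Borel map $c\colon\Min\to\Omega^\N$. By (H1), it suffices to check the conditions of Lemma~\ref{lem:criterion} for the orbit relation $E$ and the tail equivalence $R$.

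(a) If $c(L)$ is tail equivalent to a given sequence $(p_n)$, then some term of $c(L)$ equals some $p_n$. By Lemma~\ref{lem:countable}, there are only countably many such $L$.

(b) The map $c$ is constant on closed geodesics, so let $L$ be any other minimal lamination. By Lemma~\ref{lem:invariant}, each $c(\psi L)$ is the code of a flag $(\lambda,\alpha)$ of $L$. By Lemma~\ref{lem:merge}, and Lemma~\ref{lem:invariant} with $f\in\Gamma$, the tail class of this code depends only on the $\Gamma$-orbit of $\lambda$. By (L2), there are finitely many such orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:boundary} gives an equivariant injection $\iota$ of either boundary into $\Min$. The Borel $\sigma$-algebra of $\Min$ is generated by the sets $\{L:L\cap U=\emptyset\}$ with $U\subset S$ open. Such a set is closed under coarse Hausdorff limits, by (L1) and because a Hausdorff limit of sets avoiding $U$ avoids $U$. Hence $\iota$ is Borel.

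By Theorem~\ref{thm:minimal}, the orbit relation on $\Min$ is an increasing union of finite Borel equivalence relations. Their pullbacks under $\iota$ are finite and Borel, and they increase to the orbit relation on the boundary.
\end{proof}

\section{Arbitrary geodesic laminations}
\label{sec:all}

A lamination $L$ is the union of finitely many minimal sublaminations $L_1,\ldots,L_k$ and finitely many other leaves, each end of which spirals onto some $L_j$ \cite[Thm~I.4.2.8]{CEG}. Such an end either winds around $L_j$, if that is a closed geodesic, or runs into a spike of $S\setminus L_j$. In both cases each of its lifts shares an endpoint with a boundary leaf of $L_j$. There are countably many such endpoints by (L2), so $L_1,\ldots,L_k$ determine $L$ up to countably many possibilities.

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The set of pairs $(L,K)\in\GL\times\Min$ with $K\subseteq L$ is Borel and has finite vertical sections. So the Lusin--Novikov theorem gives a Borel map
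\[
c\colon\GL\to\bigsqcup_{k\geq1}\Min^k
\]
that lists the minimal sublaminations without repetition. Let $R$ relate two tuples of the same length if their corresponding entries lie in the same $\Mod$-orbit. Applying the finite relations given by Theorem~\ref{thm:minimal} coordinatewise, we see that $R$ is hyperfinite.

Condition (a) of Lemma~\ref{lem:criterion} holds because $R$ is countable and $c$ has countable fibres. Condition (b) holds because each $c(\psi L)$ is $R$-equivalent to one of the finitely many permutations of $c(L)$.
\end{proof}

\begin{thebibliography}{MSab20}

\bibitem[Ago11]{Ago}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Topology and geometry in dimension three, Contemp. Math. 560, Amer. Math. Soc., 2011, 1--17.

\bibitem[CEG06]{CEG}
R.~D. Canary, D.~B.~A. Epstein, and P.~L. Green, \emph{Notes on notes of Thurston}, Fundamentals of hyperbolic geometry: selected expositions, London Math. Soc. Lecture Note Ser. 328, Cambridge Univ. Press, 2006, 1--115.

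\bibitem[CB88]{CB}
A.~J. Casson and S.~A. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, London Math. Soc. Student Texts 9, Cambridge Univ. Press, 1988.

\bibitem[DJK94]{DJK}
R.~Dougherty, S.~Jackson, and A.~S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. \textbf{341} (1994), 193--225.

\bibitem[Dur98]{Dur}
F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[Ham06]{Ham06}
U.~Hamenst\"adt, \emph{Train tracks and the Gromov boundary of the complex of curves}, Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser. 329, Cambridge Univ. Press, 2006, 187--207.

\bibitem[Ham09]{Ham09}
U.~Hamenst\"adt, \emph{Geometry of the mapping class groups. I. Boundary amenability}, Invent. Math. \textbf{175} (2009), 545--609.

\bibitem[HSS20]{HSS}
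J.~Huang, M.~Sabok, and F.~Shinko, \emph{Hyperfiniteness of boundary actions of cubulated hyperbolic groups}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2453--2466.

\bibitem[JKL02]{JKL}
S.~Jackson, A.~S. Kechris, and A.~Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. \textbf{2} (2002), 1--80.

\bibitem[Kar22]{Kar}
C.~Karpinski, \emph{Hyperfiniteness of boundary actions of relatively hyperbolic groups}, arXiv:2212.00236.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem[Kid08]{Kid}
Y.~Kida, \emph{The mapping class group from the viewpoint of measure equivalence theory}, Mem. Amer. Math. Soc. \textbf{196} (2008), no.~916.

\bibitem[Kla22]{Kla}
E.~Klarreich, \emph{The boundary at infinity of the curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn. \textbf{16} (2022), 705--723.

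\bibitem[MSab20]{MSab}
T.~Marquis and M.~Sabok, \emph{Hyperfiniteness of boundary actions of hyperbolic groups}, Math. Ann. \textbf{377} (2020), 1129--1153.

\bibitem[MM99]{MM}
H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MSch13]{MSch}
H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem[NV25]{NV}
P.~Naryshkin and A.~Vaccaro, \emph{Hyperfiniteness and Borel asymptotic dimension of boundary actions of hyperbolic groups}, Math. Ann. \textbf{392} (2025), 197--208.

\bibitem[Oya24]{Oya}
K.~Oyakawa, \emph{Hyperfiniteness of boundary actions of acylindrically hyperbolic groups}, Forum Math. Sigma \textbf{12} (2024), Paper No.~e32.

\bibitem[Pho17]{Pho}
W.~Pho-On, \emph{Infinite unicorn paths and Gromov boundaries}, Groups Geom. Dyn. \textbf{11} (2017), 353--370; arXiv:1508.02296.

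\bibitem[PS21]{PS}
P.~Przytycki and M.~Sabok, \emph{Unicorn paths and hyperfiniteness for the mapping class group}, Forum Math. Sigma \textbf{9} (2021), Paper No.~e36; arXiv:2006.08872.

\bibitem[Rau79]{Rau}
G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

\end{thebibliography}

\end{document}
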